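# Positivity of order polynomials on cylinders and strips, and its failure in width two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferroni, Morales and Panova proved that the order polynomial of a skew shape has nonnegative coefficients. They conjectured the same for cylindric skew shapes, shifted skew shapes, and posets of width two. We settle all three conjectures. We prove the cylindric conjecture and give a permutation statistic for the coefficients. We prove the shifted conjecture for the larger class of finite convex subsets of a diagonal strip. We disprove the width-two conjecture with an infinite family of examples, one of which has 54 elements.

## 1. Introduction

The order polynomial $\Omega(P;t)$ of a finite poset $P$ counts the weakly order-preserving maps $P\to\{1,\dots,t\}$. Write $c_j(P)$ for its coefficient of $t^j$. These coefficients can be negative.

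### Previous results

The main theorem of Ferroni, Morales and Panova [FMP] states that all $c_j(P)$ are nonnegative when $P$ is the cell poset of a skew Young diagram. The straight-shape case is due to Fomin and Kirillov [FK]. Conjecture 1.5 of [FMP] asserts the same positivity for three further classes. To our knowledge, the best results on them are the following.

* **Cylindric skew shapes.** Positivity was known for closed ribbons, also called circular fences [FMP]. Huang [H] proved a permutation-statistic formula in that case.
* **Shifted skew shapes.** Marberg, Morales and Yu [MMY] proved the case of shifted straight shapes.
* **Width two.** The conjecture was checked for unions of two chains of at most five elements each, and for complement zigzags with at most 200 elements [FMP].

For ordinary skew shapes more is known. Kahane [K] and Huang [H] interpreted the coefficients combinatorially for fences, and Tilèpe [T] proved Kahane's conjectured interpretation for all skew shapes. Jochemko and Menon [JM] extended positivity to marked order polytopes of skew shapes and to skew Gelfand–Tsetlin polytopes.

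### New results

Give $\mathbb Z^2$ the product order. For $k,l,m\ge1$ define the *cylinder* and the *strip*
$$\mathcal C_{k,l}=\mathbb Z^2/\mathbb Z(k,-l),\qquad \mathcal S_m=\{(i,j)\in\mathbb Z^2:0\le j-i\le m\},$$
with the quotient order and the induced order respectively. A subset of a poset is *convex* if it contains every element lying between two of its elements. A *cylindric shape* is a finite convex subset of a cylinder. A *strip shape* is a finite convex subset of a strip.

A cylindric skew shape $\lambda/\mu/d$ with $\ell$ rows is a convex subset of $\mathcal C_{\ell,d}$. Here we use the standard convention that $\lambda,\mu$ are partitions with $\lambda_1\le\lambda_\ell+d$ and $\mu_1\le\mu_\ell+d$. Ordinary and shifted skew shapes are strip shapes for large $m$. A general strip shape may be truncated along both boundary diagonals. Reversing the order does not change $\Omega$, so the orientation convention is immaterial.

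**Theorem A.** *Let $P$ be a cylindric shape or a strip shape with $n\ge1$ elements and $\kappa$ connected components. Then $c_j(P)>0$ for $\kappa\le j\le n$, and all other coefficients of $\Omega(P;t)$ vanish. In particular, the cylindric and shifted conjectures of [FMP] hold.*

The proof gives explicit formulas with nonnegative terms; see (1), (4) and (10).

For cylindric shapes we also identify what the coefficients count. The *rows* of the cylinder are the images of the chains $\{i\}\times\mathbb Z$. The *front* of a shape consists of the least cell in each of its nonempty rows. Given a labeling $\sigma$ of $P$ by distinct real numbers, repeat the following *round* until no cells remain:

> Let $u$ be the smallest label on the front of the remaining shape. Delete the smallest order ideal of that shape whose deletion leaves only labels greater than $u$ on the new front.

This ideal exists, because the whole remaining shape has the required property and the property is preserved by intersections. Let $\operatorname{rd}(\sigma)$ be the number of rounds.

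**Theorem B.** *For every cylindric shape $P$ with $n$ elements,*
$$n!\,\Omega(P;t)=\sum_{\sigma}t^{\operatorname{rd}(\sigma)},$$
*where $\sigma$ runs over the bijections $P\to\{1,\dots,n\}$.*

**Theorem C.** *There are infinitely many posets $P$ of width two with $c_1(P)<0$. One of them has 54 elements.*

### Method and credit

The reduction to the linear coefficient is due to [FMP], and its exponential form goes back to Shareshian, Wright and Zhao [SWZ]. For ordinary skew shapes, Tilèpe [T] used the logarithmic derivative of a transfer matrix, together with ordered integrals over random labels. We use both devices.

The new ingredient is an expansion of the logarithmic derivative as a sum over *avalanches*, which may wind around the cylinder or bounce between the walls of the strip. Reversing an avalanche supplies the commutation relation that we need. The name is borrowed from the avalanche process of [PIPH]. The matrix in Section 4 was suggested by Sklyanin's double-row transfer matrices [Sk] and by the shifted plane partition generating functions of Lewis and Marberg [LM]. No result of these last three papers is used.

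Throughout, $[E]$ is $1$ if the statement $E$ holds and $0$ otherwise.

## 2. The logarithm of the zeta matrix

Fix a cylinder or a strip, and let $\mathcal L$ be the lattice of its nonempty proper order ideals. Every shape has the form $\lambda/\mu:=\lambda\setminus\mu$ with $\mu\le\lambda$ in $\mathcal L$. Indeed, for a nonempty shape $P$, let $\lambda$ be the ideal generated by $P$ and let $\mu=\lambda\setminus P$.

We work with matrices $X(\mu,\lambda)$ indexed by $\mathcal L$ that vanish unless $\mu\le\lambda$. Intervals of $\mathcal L$ are finite, so all the products and series below are finite in each entry.

Let $\zeta(\mu,\lambda)=[\mu\le\lambda]$ and $L=\log\zeta$. Order-preserving maps correspond to multichains of ideals, so $\Omega(\lambda/\mu;t)=\zeta^t(\mu,\lambda)$ for positive integers $t$. Since $\zeta^t=\exp(tL)$, we obtain
$$c_j(\lambda/\mu)=\frac{L^j(\mu,\lambda)}{j!}=\frac1{j!}\sum_{\mu=\nu_0<\dots<\nu_j=\lambda}\ \prod_{i=1}^j c_1(\nu_i/\nu_{i-1}).\tag{1}$$

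In both settings $\mathcal L$ has an order-reversing involution $\lambda\mapsto\lambda^*$, specified below. Put $X^*(\mu,\lambda)=X(\lambda^*,\mu^*)$. Then $(XY)^*=Y^*X^*$.

**Lemma 2.1.** *Let $X(v)$ have polynomial entries, with all diagonal entries equal to $1$. Suppose that for $0<v<1$ a matrix $H(v)$ satisfies*
$$X'=HX,\qquad X^*=X,\qquad H^*=H.$$
*Then $H(v)$ commutes with $X(v)$, and $(\log X)'=H$.*

*Proof.* Applying $*$ to $X'=HX$ gives $X'=XH$. Thus $H$ commutes with $X$, and so does $X'$. Differentiating the series for the logarithm now gives $(\log X)'=X'X^{-1}=H$. ∎

In Sections 3 and 4 we write $u=1-v$.

## 3. Cylinders

Replace the first coordinate by its negative. The cells are then the pairs $(i,j)$ modulo $(k,l)$, with order generated by $(i,j)<(i,j+1)$ and $(i+1,j)<(i,j)$. The elements of $\mathcal L$ are the sets $\{(i,j):j\le\lambda_i\}$, where $(\lambda_i)_{i\in\mathbb Z}$ is an integer sequence with
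$$\lambda_i\le\lambda_{i+1},\qquad \lambda_{i+k}=\lambda_i+l.$$
The involution is $\lambda^*_i=-\lambda_{-i}$.

Let $r(\mu,\lambda)$ be the number of nonempty rows of $\lambda/\mu$, and define
$$B(v)(\mu,\lambda)=v^{r(\mu,\lambda)}\qquad(\mu\le\lambda).$$
Then $B(0)=I$, $B(1)=\zeta$ and $B^*=B$.

### 3.1. Avalanches

An *avalanche* from $\mu$ is a finite run of the following procedure. Every change is made periodically, so that the relation between entries $i$ and $i+k$ is preserved.

1. Choose a row $p$, and raise entry $p$ to some value $y_p>\mu_p$.
2. Suppose that entry $i$ has just been raised to $y_i$. If $y_i$ exceeds the current entry $i+1$, raise that entry to some value $y_{i+1}\ge y_i$ and repeat this step. Otherwise stop.

The procedure may go around the cylinder many times. If the entries raised are $p,p+1,\dots,q$, the *weight* of the avalanche is
$$\operatorname{wt}=v^{q-p}u^{y_q-\mu_p-1}.$$

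Put $y_i=\mu_i$ for $p-k\le i<p$. Just after entry $i$ is raised, the entries in positions $i-k+1,\dots,i$ are $y_{i-k+1}\le\dots\le y_i$, and entry $i+1$ is $y_{i+1-k}+l$. Hence the procedure stops exactly when the current sequence belongs to $\mathcal L$.

Let $H(v)(\mu,\nu)$ be the total weight of the avalanches from $\mu$ that end at $\nu$. This sum is finite because every step adds a cell.

**Lemma 3.1.** $H^*=H$.

*Proof.* Let $\mu<\nu$. Up to translation by $(k,l)$, the avalanches from $\mu$ to $\nu$ are the weakly increasing integer sequences $(y_{p-k},\dots,y_q)$, with $q\ge p$, such that
$$
\begin{aligned}
y_i&=\mu_i&&(p-k\le i<p),\\
y_i&=\nu_i&&(q-k<i\le q),\\
y_i&>y_{i+1-k}+l&&(p\le i<q).
\end{aligned}\tag{2}
$$
The requirement $y_p>\mu_p$ follows from the third line if $q>p$, and from $\mu<\nu$ if $q=p$. The weight equals $v^{q-p}u^{y_q-y_{p-k}-l-1}$.

Set $y^*_i=-y_{-i}$, $p^*=k-q$ and $q^*=k-p$. This exchanges the first two conditions in (2), and it preserves the third through the substitution $i\mapsto k-1-i$. We obtain a weight-preserving bijection onto the avalanches from $\nu^*$ to $\mu^*$. ∎

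**Lemma 3.2.** $B'=HB$ *for $0<v<1$.*

*Proof.* Fix $\mu\le\lambda$ and a row $p$ with $\mu_p<\lambda_p$. We run a random avalanche that starts in row $p$ and stays below $\lambda$.

At each step, some entry $i$ must be raised to at least a value $z$. At the first step $z=\mu_p+1$, and afterwards $z=y_{i-1}$. Inductively $z\le\lambda_i$. Choose $y_i=y$ with probability $vu^{y-z}$ for $z\le y<\lambda_i$, and choose $y_i=\lambda_i$ with the remaining probability $u^{\lambda_i-z}$.

This process terminates. Its outcomes are exactly the avalanches that start in row $p$ and end at some $\nu\le\lambda$. An entry that has reached $\lambda_i$ is never raised again, so the number of steps with $y_i=\lambda_i$ is $r(\mu,\lambda)-r(\nu,\lambda)$. The probability of an outcome is therefore
$$\operatorname{wt}\cdot v^{\,1-r(\mu,\lambda)+r(\nu,\lambda)}.\tag{3}$$
These probabilities sum to $1$, which gives $\sum\operatorname{wt}\cdot v^{r(\nu,\lambda)}=v^{r(\mu,\lambda)-1}$. Summing over the $r(\mu,\lambda)$ choices of $p$ proves the lemma. ∎

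By Lemma 2.1,
$$c_1(\lambda/\mu)=\int_0^1H(v)(\mu,\lambda)\,dv\ \ge 0.\tag{4}$$

The inequality is strict if $\lambda/\mu$ is nonempty and connected. In that case its nonempty rows can be listed as $p,\dots,q$, with $q<p+k$ and $\lambda_i>\mu_{i+1}$ for $p\le i<q$. Taking $y_i=\lambda_i$ for $p\le i\le q$ gives an avalanche from $\mu$ to $\lambda$.

### 3.2. Proof of Theorem B

Give the cells of $P=\lambda/\mu$ independent uniform labels in $(0,1)$. Their relative order is a uniform random bijection, so we must show that $\Pr(\operatorname{rd}=j)=c_j(P)$.

Suppose that the remaining shape is $\lambda/\nu$, and that its smallest front label $u$ lies in row $p$. Call $u$ the *threshold* of the round. Run an avalanche from $\nu$, starting in row $p$, by the following rule. When entry $i$ must be raised to at least $z$, raise it to the least $y\ge z$ such that $y=\lambda_i$ or $\sigma(i,y+1)>u$.

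The resulting ideal $\nu'$ leaves only labels greater than $u$ on the front. By induction on the steps, it is contained in every ideal in $[\nu,\lambda]$ with this property. So this avalanche performs the round.

Each step inspects only cells lying beyond the current front cell of their row, and these have not been inspected before. Condition on the thresholds and avalanches of the previous rounds, and let $\bar u$ be the last threshold, with $\bar u=0$ initially. The remaining labels are then independent, uniform on $(\bar u,1)$ on the front and uniform on $(0,1)$ elsewhere.

Put $v=1-u$, $\bar v=1-\bar u$ and $r=r(\nu,\lambda)$. The density for the next threshold to equal $u$ and to occur in row $p$ is $v^{r-1}/\bar v^{\,r}$, for $v<\bar v$. Given this, the avalanche has the law (3), with $\nu$ in the role of $\mu$. The joint density of the threshold and a given avalanche from $\nu$ to $\nu'$ is thus
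$$\operatorname{wt}\cdot\frac{v^{r(\nu',\lambda)}}{\bar v^{\,r(\nu,\lambda)}}.$$
Over successive rounds the fractions telescope to $1$. Hence
$$\Pr(\operatorname{rd}=j)=\int_{1>v_1>\dots>v_j>0}\bigl(H(v_1)\cdots H(v_j)\bigr)(\mu,\lambda)\,dv_1\cdots dv_j.$$

Let $\Lambda(v)=\log B(v)$. By Lemma 2.1, $\Lambda'=H$ commutes with $\Lambda$, so $(\Lambda^j/j!)'=H\Lambda^{j-1}/(j-1)!$. Also $\Lambda(0)=0$. By induction, the iterated integral of $H(v_1)\cdots H(v_j)$ over $v>v_1>\dots>v_j>0$ equals $\Lambda(v)^j/j!$. Setting $v=1$ and using (1) completes the proof. ∎

## 4. Strips

Use the coordinates $(x,y)=(j-i,\,i+j+1)$. The cells of $\mathcal S_m$ are the points with $0\le x\le m$ and $x+y$ odd. The order is generated by $(x,y)<(x\pm1,y+1)$. We call the lines $x=0$ and $x=m$ the *walls*.

A *path* is a function $\lambda:\{0,\dots,m\}\to\mathbb Z$ with $\lambda(x)\equiv x\pmod 2$ and $|\lambda(x+1)-\lambda(x)|=1$. Taking the cells below a path identifies the paths with $\mathcal L$. The involution is $\lambda^*=-\lambda$. An edge of a path is *rising* or *falling* as read from left to right.

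### 4.1. A matrix interpolating between $\zeta$ and $\zeta^2$

Fix paths $\mu\le\lambda$ and nonzero parameters $a,b$. Let $V_x=\{\mu(x),\mu(x)+2,\dots,\lambda(x)\}$. For a path $\pi$ with $\mu\le\pi\le\lambda$, put
$$
\begin{aligned}
w^{\to}(\pi)&=a^{\#\{\text{falling edges of }\pi\text{ not in }\lambda\}}\;b^{\#\{\text{rising edges of }\pi\text{ not in }\mu\}},\\
w^{\leftarrow}(\pi)&=a^{\#\{\text{falling edges of }\pi\text{ not in }\mu\}}\;b^{\#\{\text{rising edges of }\pi\text{ not in }\lambda\}}.
\end{aligned}
$$
In words, traverse $\pi$ in the direction of the arrow. A step has weight $1$ if it is forced by the constraint $\mu\le\pi\le\lambda$. Otherwise a falling edge has weight $a$ and a rising edge has weight $b$.

Define weights on the walls by
$$
\begin{aligned}
\alpha(y)&=a+b-1+(1-b)[y=\mu(0)]+(1-a)[y=\lambda(0)]&&(y\in V_0),\\
\beta(z)&=a+b-1+(1-a)[z=\mu(m)]+(1-b)[z=\lambda(m)]&&(z\in V_m).
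\end{aligned}
$$
For $z\in V_m$ put
$$F(z)=\sum_{\pi(m)=z}\alpha(\pi(0))\,w^{\to}(\pi),\qquad G(z)=\sum_{\pi(m)=z}w^{\leftarrow}(\pi).$$
Finally, let $\rho=(1-b)/a$ and $\tau=(1-a)/b$. Let $R_x$ be the matrix on $V_x$ with entries
$$R_x(y,z)=\begin{cases}\rho^{(z-y)/2},&z\ge y,\\ \tau^{(y-z)/2},&z\le y.\end{cases}$$
We regard $\alpha,F,G$ as row vectors, and $\beta$ and the all-ones vector $\mathbf 1$ as column vectors.

**Lemma 4.1.** *We have $R_m\beta=\mathbf 1$ and $G=FR_m$. Consequently $F\mathbf 1=G\beta$.*

*Proof.* Since $a+b-1=a(1-\rho)=b(1-\tau)$, for all $i,j\ge0$ we have
$$(a+b-1)\Bigl(\sum_{d=0}^i\rho^d+\sum_{d=1}^j\tau^d\Bigr)+a\rho^{i+1}+b\tau^{j+1}=a+b\tau=1.$$
Every entry of $\alpha R_0$ and of $R_m\beta$ is an expression of this form. So $\alpha R_0=\mathbf 1^{\mathsf T}$ and $R_m\beta=\mathbf 1$.

For $y\in V_x$ and $z\in V_{x+1}$, let $T^{\to}_x(y,z)$ and $T^{\leftarrow}_x(y,z)$ be the factors that the edge from $(x,y)$ to $(x+1,z)$ contributes to $w^\to$ and $w^\leftarrow$. They are zero if $|y-z|\ne1$. We claim that
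$$T_x^{\to}R_{x+1}=R_xT_x^{\leftarrow}.$$

Consider the entry $(y,z)$ with $z=y+1+2d$ and $d\ge0$. Then $y+1\in V_{x+1}$ and $z-1\in V_x$.

* If $y-1\in V_{x+1}$, the left side is $b\rho^d+a\rho^{d+1}=\rho^d$. Otherwise the rising edge leaving $(x,y)$ lies in $\mu$, and the left side is again $\rho^d$.
* If $z+1\in V_x$, the right side is $b\rho^d+a\rho^{d+1}=\rho^d$. Otherwise the rising edge entering $(x+1,z)$ lies in $\lambda$, and the right side is again $\rho^d$.

For $z=y-1-2d$, the same argument with $a+b\tau=1$ shows that both sides equal $\tau^d$. This proves the claim. Therefore
$$FR_m=\alpha T^\to_0\cdots T^\to_{m-1}R_m=\alpha R_0T^\leftarrow_0\cdots T^\leftarrow_{m-1}=G.\qquad∎$$

We may now define a matrix with polynomial entries by either of two formulas:
$$D(a,b)(\mu,\lambda)=\sum_\pi\alpha(\pi(0))\,w^\to(\pi)=\sum_\pi\beta(\pi(m))\,w^\leftarrow(\pi).$$
The reflection $x\mapsto m-x$, combined with $a\leftrightarrow b$, exchanges the two formulas. We call this *mirror symmetry*.

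Write $D(v)=D(v,v)$. Its diagonal entries are $1$, and
$$D(1)=\zeta^2,\qquad D(\tfrac12)=\zeta,\qquad D(v)^*=D(v).\tag{5}$$
The first identity holds because all weights equal $1$ at $v=1$. For the second, at $v=\frac12$ the entries of $\alpha$ sum to $1$, and so does each row of each $T_x^\to$. For the third, negating all heights exchanges $a$ and $b$ in $\alpha$ and in $w^\to$.

From now on $a=b=v\in(0,1)$, so that $\rho=\tau=u/v$.

### 4.2. Avalanches

A *layer* is a pair of paths $\mu<\nu$ whose *support* $\{x:\mu(x)<\nu(x)\}$ is an interval, together with a direction, rightward or leftward. A rightward layer has entry wall $x=0$ and exit wall $x=m$. For a leftward layer these are exchanged. Let $g_{\rm in}$ and $g_{\rm out}$ be the numbers of cells of $\nu/\mu$ on the entry wall and the exit wall.

Traverse, in the direction of the layer, those edges of $\nu$ that have at least one endpoint over the support. The weight of the layer is
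$$\omega=\rho^{\,g_{\rm in}}\,u^{\#\text{up steps}}\,v^{\#\text{down steps}}.$$

An *avalanche* from $\mu$ to $\lambda$ is a sequence of $s\ge1$ layers $\mu=\nu_0<\nu_1<\dots<\nu_s=\lambda$ such that:

* the directions alternate;
* every layer other than the last has $g_{\rm out}>0$;
* every layer other than the first has $g_{\rm in}>0$.

If the layers have weights $\omega_1,\dots,\omega_s$, the weight of the avalanche is
$$\frac{v^{e}(v-u)^{s-1}}{uv}\,\omega_1\cdots\omega_s,\qquad e=[g_{\rm in}(\text{first layer})>0]+[g_{\rm out}(\text{last layer})>0].$$
All these weights are positive for $\frac12<v<1$. Let $\Psi(v)(\mu,\lambda)$ be their sum.

**Lemma 4.2.** $\Psi^*=\Psi$.

*Proof.* Send a layer $\mu<\nu$ to the layer $-\nu<-\mu$ with the opposite direction. This exchanges $g_{\rm in}$ and $g_{\rm out}$. The up steps of $-\mu$ in the new direction correspond to the up steps of $\mu$ in the old direction. On the edges concerned, and in the old direction, $\nu$ has $g_{\rm out}-g_{\rm in}$ more up steps than $\mu$. Since $\rho=u/v$, the weight $\omega$ is unchanged.

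Applying this map to every layer and reversing their order gives the required weight-preserving bijection of avalanches. ∎

**Proposition 4.3.** $D'=\Psi D$ *for $0<v<1$.*

*Proof.* For $\mu\le\pi\le\lambda$ let $\delta_x=(\pi(x)-\mu(x))/2$. For a statistic $f$, let $\langle f\rangle^\to$ and $\langle f\rangle^\leftarrow$ be the matrices whose $(\mu,\lambda)$ entries are, respectively,
$$\sum_\pi\alpha(\pi(0))\,w^\to(\pi)f(\pi)\qquad\text{and}\qquad\sum_\pi\beta(\pi(m))\,w^\leftarrow(\pi)f(\pi).$$
Define
$$
\begin{aligned}
A_0&=\langle\#\{\text{falling edges of }\mu\text{ not in }\pi\}\rangle^\leftarrow,&N_0&=\langle\rho+\rho^2+\dots+\rho^{\delta_0}\rangle^\leftarrow,\\
A_m&=\langle\#\{\text{rising edges of }\mu\text{ not in }\pi\}\rangle^\to,&N_m&=\langle\rho+\rho^2+\dots+\rho^{\delta_m}\rangle^\to,
\end{aligned}
$$
where empty sums are zero.

Number the elements of $V_m$ by $0,\dots,g$ from the bottom, and write $F_i,G_j,\beta_j$ accordingly. Then $\beta_j=v-u+u[j=0]+u[j=g]$, and Lemma 4.1 says that
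$$G_j=\sum_iF_i\,\rho^{|i-j|},\qquad\sum_j\beta_j\,\rho^{|i-j|}=1.\tag{6}$$

**Step 1: the derivative.** We show that
$$uv\,D'=uA_0+uA_m+vN_0+vN_m.\tag{7}$$

Differentiate the second formula for $D(a,b)$ with respect to $a$. The path $\pi$ has $\delta_0-\delta_m$ more falling edges than $\mu$, and $\partial_a\beta_j=[j>0]$. Thus, entrywise at $a=b=v$,
$$v\,\partial_aD=A_0+\langle\delta_0\rangle^\leftarrow+\sum_j\bigl(v[j>0]-j\beta_j\bigr)G_j.$$

To evaluate the last sum we use the telescoping identity
$$\Theta(n):=(v-u)\sum_{d=1}^nd\rho^d+un\rho^n=v\sum_{d=1}^n\rho^d.$$
Fix $i$ and consider
$$\sum_{j=0}^g\bigl(v[j>0]+(i-j)\beta_j\bigr)\rho^{|i-j|}.$$
The terms with $j>i$ contribute $v\sum_{d=1}^{g-i}\rho^d-\Theta(g-i)=0$. The terms with $j\le i$ contribute $v\sum_{d=0}^{i-1}\rho^d+\Theta(i)=\sum_{d=0}^{i-1}\rho^d$. By (6), it follows that
$$\sum_j\bigl(v[j>0]-j\beta_j\bigr)G_j=\sum_iF_i\Bigl(-i+\sum_{d=0}^{i-1}\rho^d\Bigr).$$
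This gives the first equation below, and mirror symmetry gives the second:
$$
\begin{aligned}
v\,\partial_aD&=A_0+\langle\delta_0\rangle^\leftarrow-\langle\delta_m\rangle^\to+\rho^{-1}N_m,\\
v\,\partial_bD&=A_m+\langle\delta_m\rangle^\to-\langle\delta_0\rangle^\leftarrow+\rho^{-1}N_0.
\end{aligned}
$$
Adding them and multiplying by $u$ proves (7).

**Step 2: removing one layer.** The *start* of a rightward layer $\mu<\nu$ is the point $(p,\nu(p))$, where $p$ is the least element of its support. The possible starts $(p,y)$ are of two kinds:

* *wall starts*, where $p=0$ and $y=\mu(0)+2j$ for some $j\ge1$;
* *interior starts*, where $p\ge1$, the path $\mu$ falls from $p-1$ to $p$, and $y=\mu(p)+2$.

Let $\operatorname{pr}(\nu)$ be the product, over the edges of $\nu$ whose left endpoint is over the support, of $u$ for each rising edge and $v$ for each falling edge. Then $\omega=\rho^j\operatorname{pr}(\nu)$ for a wall start, and $\omega=u\operatorname{pr}(\nu)$ for an interior start.

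Let $\phi(\mu,\pi)$ be the number of falling edges of $\pi$ not in $\mu$. Fix a start $(p,y)$ and a path $\pi\ge\mu$. We claim that
$$[\pi(p)\ge y]\;v^{\phi(\mu,\pi)}=\sum_{\nu\le\pi}\operatorname{pr}(\nu)\,v^{\phi(\nu,\pi)},\tag{8}$$
where the sum is over rightward layers $\mu<\nu$ with this start.

If $\pi(p)<y$, both sides vanish. Otherwise run a random walk to the right from $(p,y)$. It steps up with probability $u$ and down with probability $v$, except that it is forced down when an up step would take it above $\pi$. It stops on meeting $\mu$ or on reaching $x=m$.

The outcomes of this walk are exactly the layers in (8). The forced steps are the falling edges common to $\nu$ and $\pi$ that are not in $\mu$. Every edge common to $\mu$ and $\pi$ also lies in $\nu$, so there are $\phi(\mu,\pi)-\phi(\nu,\pi)$ forced steps. Hence $\nu$ has probability $\operatorname{pr}(\nu)\,v^{\phi(\nu,\pi)-\phi(\mu,\pi)}$, which proves (8).

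We now use subscripts to indicate the interval of paths to which a weight refers. Multiply (8) by
$$\beta_{\mu,\lambda}(\pi(m))\,v^{\#\{\text{rising edges of }\pi\text{ not in }\lambda\}}$$
and sum over $\mu\le\pi\le\lambda$. The result is
$$\langle[\pi(p)\ge y]\rangle^\leftarrow(\mu,\lambda)=\sum_\nu\operatorname{pr}(\nu)\sum_{\nu\le\pi\le\lambda}\beta_{\mu,\lambda}(\pi(m))\,w^\leftarrow_{\nu,\lambda}(\pi).$$

If the layer has $g_{\rm out}=0$, the inner sum is $D(\nu,\lambda)$.

If $g_{\rm out}>0$, then $\beta_{\mu,\lambda}(z)=\beta_{\nu,\lambda}(z)-u[z=\nu(m)]$ for $z\ge\nu(m)$. Apply (6) to the interval $[\nu,\lambda]$. The inner sum becomes
$$D(\nu,\lambda)-uG_0=\sum_iF_i\,(1-u\rho^i)=\bigl(vD+(v-u)N_m\bigr)(\nu,\lambda),$$
because $1-u\rho^i=v+(v-u)(\rho+\dots+\rho^i)$.

For $\varepsilon,\eta\in\{0,1\}$, let $W_{\varepsilon\eta}$ be the matrix of weights $\omega$ of the rightward layers with $[g_{\rm in}>0]=\varepsilon$ and $[g_{\rm out}>0]=\eta$. Sum the identity just obtained over the interior starts with the factor $u$, and separately over the wall starts with the factors $\rho^j$. This yields
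$$
\begin{aligned}
uA_0&=W_{00}D+W_{01}\bigl(vD+(v-u)N_m\bigr),\\
N_0&=W_{10}D+W_{11}\bigl(vD+(v-u)N_m\bigr).
\end{aligned}\tag{9}
$$
Mirror symmetry gives the corresponding formulas for $uA_m$ and $N_m$, with leftward layers and with $N_0$ on the right.

**Step 3: iteration.** Substitute (9) and its mirror image into (7), and keep substituting for $N_0$ and $N_m$. Each substitution adds a nonempty layer, so the expansion terminates in every matrix entry. Every resulting term is an avalanche followed by $D$, and every avalanche occurs once.

Besides the layer weights, the term carries the following factors:

* $v$ from (7), if the first layer has $g_{\rm in}>0$;
* $v-u$ for each change of direction;
* $v$ from (9) or its mirror image, if the last layer has $g_{\rm out}>0$.

Therefore $uvD'=uv\Psi D$. ∎

By (5), $\log D(1)-\log D(\frac12)=2L-L=L$. Lemma 2.1 now gives
$$c_1(\lambda/\mu)=\int_{1/2}^1\Psi(v)(\mu,\lambda)\,dv\ \ge0.\tag{10}$$
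If $\lambda/\mu$ is nonempty and connected, its support is an interval. It is then itself a layer, so the inequality is strict.

**Example.** The shifted shape $(2,1)$ is a three-element chain. With $m=2$ it is given by the paths $\mu=(0,1,2)$ and $\lambda=(4,3,2)$. There are two avalanches with one layer, each of weight $u$. There are two with two layers, passing through $(2,1,2)$ and $(2,3,2)$, each of weight $u(v-u)$. Thus $\Psi(\mu,\lambda)=4uv$, and (10) gives $\frac13$. This is the linear coefficient of $\binom{t+2}3$.

## 5. Proof of Theorem A and consequences

The order polynomial is multiplicative over connected components, and each factor is divisible by $t$. Hence $c_j(P)=0$ unless $\kappa\le j\le n$.

By (4) and (10), every term of (1) is nonnegative, and a term is positive when all the shapes $\nu_i/\nu_{i-1}$ are connected. It remains to find such a chain for each $j$ with $\kappa\le j\le n$.

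Start from the partition of $P$ into singletons, and repeatedly merge two blocks that form a cover relation in the current quotient poset. The blocks remain connected and the quotient remains a poset. Merging can continue until $\kappa$ blocks are left. When there are $j$ blocks, a linear extension of the quotient gives the required chain. ∎

**Corollary 5.1.** *Let $P$ be a cylindric shape or a strip shape with $n$ elements.*

1. *The order polytope of $P$ is Ehrhart positive.*
2. *The function $\Omega(P;t)/t^n$ is weakly decreasing for $t>0$. Thus $P$ satisfies the Kahn–Saks monotonicity conjecture.*
3. *Let $A\subseteq P$ contain all minimal and maximal elements, and let $f:A\to\mathbb Z$ be order preserving. The marked order polytope of real order-preserving extensions of $f$ to $P$ is Ehrhart positive.*

*Proof.* The Ehrhart polynomial of the order polytope is $\Omega(P;t+1)$, so parts 1 and 2 follow from Theorem A. Theorem 1.4 of [JM] gives the conclusion of part 3 for any family of posets that is closed under taking ideals and filters and whose members satisfy $c_1\ge0$. Both of our families qualify. ∎

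**Corollary 5.2.** *For every $n$, the complement zigzag on $\{1,\dots,n\}$, with order generated by $i\prec i+2$ and $i\prec i+3$, has an order polynomial with nonnegative coefficients.*

*Proof.* The map $(i,j)\mapsto3i+2j$ identifies $\mathcal C_{2,3}$ with $\mathbb Z$ under this order, and $\{1,\dots,n\}$ is convex. ∎

Theorem A does not extend to convex subsets of $\mathbb Z^3$. The subset $\{0,e_1,2e_1,e_2,e_3\}$ has order polynomial $\sum_{j=1}^tj^2\binom{j+1}2$, whose linear coefficient is $-\frac1{60}$.

## 6. Width two: proof of Theorem C

For a nonempty poset $P$ with $n$ elements, let $s_j(P)$ be the number of strictly order-preserving surjections $P\to\{1,\dots,j\}$. Put
$$E_P(z)=\sum_j(-1)^{n-j}s_j(P)\,z^j.$$
Stanley's reciprocity theorem [St, §3.15] says that $\Omega(P;t)=(-1)^n\sum_js_j(P)\binom{-t}{j}$. Taking the linear coefficient gives
$$c_1(P)=\int_0^1E_P(z)\,\frac{dz}{z}.\tag{11}$$
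In the ordinal sum $P\oplus Q$, every element of $P$ lies below every element of $Q$. A strict surjection on $P\oplus Q$ splits into one on each summand, so $E_{P\oplus Q}=E_PE_Q$.

**The construction.** Let $U_k$ be the disjoint union of two chains $x_1<\dots<x_k$ and $y_1<\dots<y_k$. For $m\ge2$, let $Q_m$ be obtained from $U_m$ by adding the relations $x_1<y_m$ and $y_1<x_m$. For $m>k\ge1$ define
$$P_{m,k}=Q_m\oplus U_k.$$
This poset has width two and $2m+2k$ elements.

**Its linear coefficient.** Consider a strict surjection $U_k\to\{1,\dots,k+i\}$. Exactly $k-i$ values are taken by both chains, $i$ values by the first chain only, and $i$ values by the second chain only. Hence $E_{U_k}=z^kp_k(z)$, where
$$p_k(z)=\sum_{i=0}^k(-1)^{k-i}\frac{(k+i)!}{i!^2\,(k-i)!}\,z^i=\frac1{k!}\frac{d^k}{dz^k}(z^2-z)^k.$$
This is the shifted Legendre polynomial, normalized by $p_k(1)=1$.

Exactly two strict surjections $f$ on $U_m$ satisfy $f(y_m)\le f(x_1)$. One takes $2m$ values and the other takes $2m-1$. Two further ones satisfy $f(x_m)\le f(y_1)$. Therefore
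$$E_{Q_m}=z^mp_m(z)-2z^{2m}+2z^{2m-1}.$$

For integers $s\ge0$, integration by parts gives
$$M_j(s):=\int_0^1z^sp_j(z)\,dz=\frac{s!^2}{(s-j)!\,(s+j+1)!}\qquad(j\le s),$$
and $M_j(s)=0$ for $j>s$. In particular, $M_j(s)$ is weakly decreasing in $j$.

Put $S=2m+k-1$. By (11),
$$c_1(P_{m,k})=\int_0^1z^{m+k-1}p_m(z)p_k(z)\,dz-2\bigl(M_k(S)-M_k(S-1)\bigr).$$

The classical linearization formula for Legendre polynomials [AAR, §6.8] shows that
$$p_mp_k=\sum_{j=m-k}^{m+k}\gamma_jp_j\qquad\text{with all }\gamma_j\ge0.$$
Evaluating at $z=1$ gives $\sum_j\gamma_j=1$. So the integral above is at most $M_{m-k}(m+k-1)$. Moreover,
$$\frac{M_k(S-1)}{M_k(S)}=\frac{(S-k)(S+k+1)}{S^2}=1-\frac{k^2-2m+1}{S^2}.$$
We conclude that
$$c_1(P_{m,k})\le M_{m-k}(m+k-1)-\frac{2(k^2-2m+1)}{(2m+k-1)^2}\,M_k(2m+k-1).\tag{12}$$

**An example with 54 elements.** For $(m,k)=(20,7)$, the bound (12) reads
$$c_1(P_{20,7})\le\frac{14\cdot15\cdots26}{27\cdot28\cdots40}-\frac{20}{46^2}\cdot\frac{40\cdot41\cdots46}{47\cdot48\cdots54}.$$
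The first term is less than $3.3\times10^{-5}$, and the subtracted term is greater than $6.0\times10^{-5}$. Thus $c_1(P_{20,7})<0$. We do not claim that 54 is the smallest possible size.

**An infinite family.** Take $m=3k$ and let $k\to\infty$. By Stirling's formula, the $k$-th root of the first term in (12) tends to $4^8/(2^2\,6^6)<0.36$. The $k$-th root of the subtracted term tends to $7^{14}/(6^6\,8^8)>0.86$. Hence $c_1(P_{3k,k})<0$ for all sufficiently large $k$. ∎
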